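\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Herds, cosets and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Schur's covering theorem fails for finite quantum groups, and allowing covers of finite Gelfand--Kirillov dimension does not repair it. We exhibit finite-dimensional non-commutative torsors which can be trivialized only in Hopf algebras of exponential growth. Every non-trivial twist of a finite group gives rise to one.
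\end{abstract}

\section{Introduction}

The non-empty subsets of a group which are closed under $xy^{-1}z$ are its cosets, and every non-empty set with an operation obeying the same laws arises in this way \cite{Baer}. The herds of Booker and Street \cite{BS} are coalgebras with such an operation. They are the non-commutative torsors, and their categories of comodules are flocks. It is natural to ask whether a finite-dimensional herd is again a coset in a finite-dimensional Hopf algebra.

This question has a long history under other names. Each Drinfeld twist $J$ of a Hopf algebra $H$ determines a herd, whose comodules are projective representations of the quantum group with function algebra $H$. The herd is a coset in a Hopf algebra $L\supseteq H$ when $J$ becomes a coboundary in $L$. Equivalently, the ordinary and the twisted fibre functor on $H$-modules become isomorphic on $L$-modules. When $H$ is the algebra of functions on a finite group, a finite-dimensional $L$ exists by Schur's theorem of 1904 on covering groups \cite{Schur}.

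Working in the dual language of modules and cocycles, Boca \cite{Boca} extended Schur's construction to cocommutative Hopf algebras, and Cuadra and Panaite \cite{CP} extended it to lazy cocycles on arbitrary ones. Projective representations of compact quantum groups were developed in \cite{DC} and \cite{DMN}, and Chakraborty, Goswami and Maity \cite{CGM} have recently constructed enveloping compact quantum groups in which they lift. These are existence results. Our concern is how large the cover must be.

We show that it can be forced to be very large. For every finite group $\Gamma$ there is an alternating group $G\supseteq\Gamma$ with the following property: \emph{if a non-trivial twist of $\C\Gamma$ becomes a coboundary in a Hopf algebra $L\supseteq\C G$, then $L$ has exponential growth}. For $G=\SL_2(q)$ with $q\neq4,9$, the same holds for every non-trivial twist of $\C G$. This is Theorem~\ref{main}. Nothing is assumed about $L$: it need not be cosemisimple, and its antipode need not be invertible. Our smallest example is a herd of dimension $504$, coming from a projective representation of dimension $2$.

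Section 2 recalls what we need about twists, and Section 3 translates the question about cosets into one about coboundaries. Section 4 isolates a condition on a subgroup of a finite group and verifies it in two families. Twists of simple groups are already known to be exceptional in other respects: they give simple Hopf algebras \cite{Nik}, and some have no integral forms \cite{CM}.

Section 5 contains the basic observation. Tensoring with a lifted projective representation can always be arranged to increase the dimension of a simple object, unless the whole group fixes that object, and then the dimension is unchanged. The computation is a piece of Clifford theory, in the spirit of \cite[Proposition 3.1]{Ost}. It already excludes all finite tensor categories. Section 6 returns from flocks to herds. Section 7 obtains exponential growth by controlling how long the dimension can stand still; one of its three cases adapts an argument of Milnor \cite{Mil} for groups.

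The Appendix shows that the herd of every twist is a coset in some Hopf algebra, by the infinite repetition trick of Eilenberg. So exponential growth cannot be improved to non-existence.

\section{Recollections on herds and twists}

We work over $\C$, and write $\delta$, $\varepsilon$ and $\nu$ for comultiplication, counit and antipode. A \emph{herd} \cite{BS} is a coalgebra $A$ with a coalgebra morphism $q:A\otimes A^{\circ}\otimes A\to A$, where $A^\circ$ is the opposite coalgebra, such that
\[
q(q\otimes1\otimes1)=q(1\otimes1\otimes q),\qquad
q(1\otimes\delta)=1\otimes\varepsilon,\qquad
q(\delta\otimes1)=\varepsilon\otimes1 .
\]
A morphism of herds is a coalgebra morphism preserving $q$. A Hopf algebra is a herd with $q(x,y,z)=x\nu(y)z$.

Let $H$ be a finite-dimensional Hopf algebra. A \emph{twist} of $H$ is an invertible element $J=J^1\otimes J^2$ of $H\otimes H$ (summation understood) with
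\[
(\delta\otimes1)(J)(J\otimes1)=(1\otimes\delta)(J)(1\otimes J),\qquad
(\varepsilon\otimes1)(J)=(1\otimes\varepsilon)(J)=1 .
\]
The following facts are standard; see \cite[Section 5.14]{EGNO}. The element $u=\nu(J^1)J^2$ is invertible, and
\begin{equation}\label{u}
J^1u^{-1}\nu(J^2)=1 .
\end{equation}
The algebra $H$ becomes a new Hopf algebra $H^J$ with comultiplication $J^{-1}\delta(-)J$ and antipode $u^{-1}\nu(-)u$. Twists $J$ and $\delta(x)J(x^{-1}\otimes x^{-1})$, for $x$ invertible with $\varepsilon(x)=1$, are \emph{gauge equivalent}. Each twist gives a tensor structure on the forgetful functor of $H$-modules, and two twists give isomorphic tensor functors exactly when they are gauge equivalent.

Write $H_J$ for the vector space $H$ with counit $\varepsilon$ and
\begin{equation}\label{herd}
\delta_J(x)=\delta(x)J,\qquad q(x,y,z)=x\,u^{-1}\nu(y)\,z .
\end{equation}
This is a herd (as the Appendix confirms) and a left $H$-module coalgebra. Gauge equivalent twists give isomorphic module coalgebras. We call $J$ \emph{trivial} when it is gauge equivalent to $1\otimes1$.

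Let $S$ be a finite group. A twist $J$ of $\C S$ is \emph{minimal} when $(\C S)_J$ is a simple coalgebra, in which case $|S|=m^2$ for an integer $m$. We use the theorem of Movshev \cite{Mov}, \cite{EG}: \emph{each twist of the group algebra of a finite group is gauge equivalent to a minimal twist of $\C S$ for some subgroup $S$}. We call $S$ a \emph{support} of the twist. A non-trivial twist has non-trivial support.

We also need the known fact that \emph{a Sylow subgroup $T$ of a support $S$ is trivial if $H^2(T,\C^\times)=0$}. To see this, write the dual of $(\C S)_J$ as $\End(V)$ with $\dim V=m$. The group $S$ acts on it by algebra automorphisms, so projectively on $V$. Since $\End(V)$ is the regular representation, the character of $V$ vanishes away from $1$. On $T$ the action can be made linear, so $|T|$ divides $m$. Thus $|T|^2$ divides $|S|$, and $T=1$.

\section{Cosets}

\begin{definition}
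A herd is a \emph{coset in} a Hopf algebra $L$ when it has an injective herd morphism into $L$. If $H$ is a Hopf subalgebra of $L$, a twist $J$ of $H$ is a \emph{coboundary in} $L$ when there is an invertible $t\in L$ with
\begin{equation}\label{t}
\delta(t)=J(t\otimes t).
\end{equation}
\end{definition}

Being a coboundary in $L$ depends only on the gauge class of $J$. From (\ref{t}) we obtain $\varepsilon(t)=1$ and $\nu(t)ut=1$, so
\begin{equation}\label{nut}
\nu(t)=t^{-1}u^{-1}.
\end{equation}

\begin{proposition}\label{coset}
The herd $H_J$ is a coset in $L$ if and only if there is an injective Hopf algebra morphism $H\to L$ under which $J$ becomes a coboundary.
\end{proposition}

\begin{proof}
Given $t$, the map $x\mapsto xt$ is an injective herd morphism by (\ref{herd}), (\ref{t}) and (\ref{nut}).

Conversely, let $f:H_J\to L$ be an injective herd morphism. Put
\[
t=f(1),\qquad \iota(x)=f(xJ^1)\,\nu f(J^2).
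\]
Since $\delta(t)=f(J^1)\otimes f(J^2)$, we have $\iota(1)=1$. By (\ref{u}),
\[
\iota(x)f(z)=f\bigl(q(xJ^1,J^2,z)\bigr)=f(xz).
\]
Hence $\iota(x)\iota(y)=\iota(xy)$ and $f(x)=\iota(x)t$. So $\iota$ is an injective algebra morphism, and $\delta(t)=(\iota\otimes\iota)(J)(t\otimes t)$.

The antipode axiom now gives $t$ a left inverse. For a right inverse, choose $y\in H$ with $\nu(y)=u$. Then $t\,\nu f(y)\,f(z)=f(q(1,y,z))=f(z)$ for all $z$. As $f(J^1)\nu f(J^2)=1$, it follows that $t\,\nu f(y)=1$. Finally,
\[
\delta\iota(x)\,\delta(t)=\delta f(x)=(f\otimes f)(\delta(x)J)=(\iota\otimes\iota)\delta(x)\,\delta(t),
\]
and $\delta(t)$ is invertible. So $\iota$ preserves comultiplication, and it clearly preserves the counit.
\end{proof}

\begin{example}
Let $H$ be the algebra of functions on a finite group. A twist is a $2$-cocycle on the group. It is a coboundary in the algebra of functions on a Schur covering group, which is finite dimensional.
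\end{example}

Schur's construction still works for a group algebra when the twist lives on an abelian normal subgroup. We record this for contrast with what follows.

\begin{proposition}\label{normal}
Let $N$ be an abelian normal subgroup of a finite group $G$, and let $J$ be a twist of $\C N$. Then $(\C G)_J$ is a coset in a finite-dimensional Hopf algebra.
\end{proposition}

\begin{proof}
Identify $\C N$ with the functions on the character group $B$ of $N$, written additively. Up to gauge equivalence, $J$ is a bicharacter, that is, a homomorphism $\beta:B\otimes B\to\C^\times$. Let $\widetilde B$ be $B\times(B\otimes B)$ with the product
\[
(x,z)(y,w)=(x+y,\;z+w+x\otimes y).
\]
The function $t(x,z)=\beta(z)$ satisfies (\ref{t}) in $\C^{\widetilde B}$.

The group $G$ acts on $\widetilde B$ by automorphisms, with $N$ acting trivially. So we have a Hopf algebra $\C^{\widetilde B}\rtimes G$. For $n\in N$, let $\bar n\in\C^{\widetilde B}$ be the corresponding character. The elements $n-\bar n$ commute with $\C^{\widetilde B}$, are permuted by $G$, and generate a Hopf ideal. The quotient is $\C^{\widetilde B}\otimes_{\C N}\C G$. It contains $\C G$, because $\C N$ is a direct summand of the $\C N$-module $\C^{\widetilde B}$.
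\end{proof}

\section{Spread subgroups}

\begin{definition}
A non-trivial subgroup $S$ of a finite group $G$ is \emph{spread} when:
\begin{itemize}
\item[(S1)] for each proper subgroup $U$ of $G$ there is $g\in G$ with $|S\cap gUg^{-1}|^2<|S|$; and
\item[(S2)] the restriction $H^2(G,\C^\times)\to H^2(S,\C^\times)$ is zero.
\end{itemize}
\end{definition}

\begin{proposition}\label{alt}
Let a finite group $\Gamma$ act freely on a set $\Omega$ with $4(|\Gamma|+1)$ orbits. Then every non-trivial subgroup $S$ of $\Gamma$ is spread in $G=\Alt(\Omega)$.
\end{proposition}

\begin{proof}
The number of orbits is even, so $\Gamma\subseteq G$. Put $n=|S|$ and $k=n(n+1)$, so that $|\Omega|\geq4k$. For (S1), we suppose that a subgroup $U$ meets every $G$-conjugate of $S$ non-trivially, and prove that $U=G$.

Let $\Lambda\subseteq\Omega$ have $k$ elements, and let $\omega\in\Lambda$. We claim that some element of $U$ moves $\omega$ and is supported in $\Lambda$. Conjugate $S$ by an odd permutation to obtain a group $S'$ for which $\Lambda$ is a union of $n+1$ orbits. Choose points $\omega_1,\dots,\omega_n$, one in each orbit in $\Lambda$ not containing $\omega$, and let $\tau_i$ be the transposition $(\omega\ \omega_i)$.

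Each $\tau_iS'\tau_i$ is a $G$-conjugate of $S$. So $\tau_is_i\tau_i\in U$ for some $s_i\in S'$ other than $1$. There are only $n-1$ possibilities for $s_i$, so $s_i=s_j=s$ for some $i\neq j$. Put $x=\tau_is\tau_i$ and $c=\tau_j\tau_i$. Then $x$ and $cxc^{-1}=\tau_js\tau_j$ lie in $U$, and therefore so does
\[
c\cdot xc^{-1}x^{-1}.
\]
The first factor is a $3$-cycle on $F=\{\omega,\omega_i,\omega_j\}$. The points of $F$ lie in distinct free $S'$-orbits, so $sF$ is disjoint from $F$. Hence the second factor is a $3$-cycle on $xF=sF\subseteq\Lambda$. This proves the claim.

Apply the claim to two sets $\Lambda$ and $\Lambda'$ which meet only in $\omega$. We obtain two elements of $U$ whose supports meet only in $\omega$. Their commutator is a $3$-cycle which moves $\omega$ and is supported in $\Lambda\cup\Lambda'$.

Join two points of $\Omega$ when some $3$-cycle in $U$ moves both. The connected component of $\omega$ omits fewer than $2k-2$ points, since otherwise all the other points of $\Lambda\cup\Lambda'$ could be chosen outside it. So each component contains more than half of $\Omega$, and the graph is connected. A family of $3$-cycles with connected graph generates $\Alt(\Omega)$. Hence $U=G$.

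For (S2), note that $|\Omega|\geq8$. So $H^2(G,\C^\times)$ has order $2$, and is generated by the class of the double cover pulled back from the spin group of $\mathbb R^\Omega$ \cite{Schur}. Its restriction to $S$ is the image of the second Stiefel--Whitney class of $\mathbb R^\Omega$. As a representation of $S$ we have $\mathbb R^\Omega=4\rho$ for some $\rho$. The total class $w(4\rho)=w(\rho)^4$ has no term of degree $2$.
\end{proof}

\begin{proposition}\label{sl2}
Let $q\neq4,9$ be a power of a prime $p$, and let $G=\SL_2(q)$. Then each support $S$ of a non-trivial twist of $\C G$ is spread in $G$.
\end{proposition}

\begin{proof}
Condition (S2) holds because $H^2(G,\C^\times)=0$ for these $q$ \cite{Schur}. For a prime $\ell\neq p$, every $\ell$-subgroup of $G$ is cyclic or generalized quaternion, and so has trivial Schur multiplier. By Section 2, $S$ is a non-trivial $p$-group of square order.

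Suppose $|S\cap gUg^{-1}|^2\geq|S|$ for all $g$. Then $U$ meets each of the $q+1$ Sylow $p$-subgroups of $G$ non-trivially. These intersect each other trivially, so $U$ has exactly $q+1$ Sylow $p$-subgroups.

By Dickson's theorem \cite[Chapter 3, \S6]{Suz}, a subgroup of $G$ with more than one Sylow $p$-subgroup is of one of three kinds:
\begin{itemize}
\item it has a normal subgroup $\SL_2(p^e)$ of index at most $2$ and prime to $p$;
\item $p=3$ and it is isomorphic to $\SL_2(5)$;
\item $p=2$ and it is dihedral of twice odd order.
\end{itemize}
In the first case there are $p^e+1$ Sylow $p$-subgroups, so $p^e=q$ and $U=G$. In the second there are $10$, so $q=9$, which is excluded.

In the third case our supposition forces $|S|=4$, so $q\geq8$. Let $T\supsetneq S$ be a Sylow $2$-subgroup of $G$. The unique involution of $U\cap T$ must lie in every conjugate of $S$ contained in $T$. This is impossible, since the normalizer of $T$ is transitive on the involutions of $T$.
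\end{proof}

\section{Flocks in tensor categories}

Let $S$ be a subgroup of order $m^2$ in a finite group $G$. Let $R$ be an algebra of $m\times m$ matrices with an $S$-grading whose components $R_s=\C e_s$ are one dimensional. For $s\neq1$, left multiplication by $e_s$ shifts degrees, so
\begin{equation}\label{trace}
\Tr(e_s)=0\qquad(s\neq1).
\end{equation}
Non-degeneracy of the trace form then makes $e_se_{s^{-1}}$ a non-zero scalar. So each $e_s$ is invertible.

The grading is a coaction of $\C G$ on a matrix algebra, in other words a projective representation of the quantum group dual to $G$. The finite-dimensional $G$-graded right $R$-modules form a flock in the sense of \cite{BS}, with $Q(M_1,M_2,M_3)=\Hom_R(M_2,M_1)\otimes M_3$.

Let $\E$ be a $\C$-linear abelian monoidal category with finite-dimensional homs, objects of finite length, a simple unit $I$, and a tensor product which is bilinear and exact in each variable. Suppose $\E$ contains the category of finite-dimensional $G$-graded vector spaces as a full monoidal subcategory; we write $g$ for the line of degree $g$. Suppose also that $\E$ has a \emph{dimension} $d$, meaning a real function which is additive on exact sequences, multiplicative on tensor products, and positive on non-zero objects.

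\begin{definition}
A \emph{lift} of $R$ in $\E$ is an object $X$, with a dual $X^*$ and evaluation $X^*\otimes X\to I$, such that $X\otimes X^*\cong R$ as monoids and $d(X)=d(X^*)=m$.
\end{definition}

A lift places the flock inside $\E$ as a coset, by means of $M\mapsto M\otimes_RX$. The action of $R$ on $X$ and the invertibility of $e_s$ give
\begin{equation}\label{fixX}
s\otimes X\cong X\qquad(s\in S).
\end{equation}
For a simple object $Y$, put $U_Y=\{g\in G: g\otimes Y\cong Y\}$. Then $U_{g\otimes Y}=gU_Yg^{-1}$. We call $Y$ \emph{fixed} when $U_Y=G$.

\begin{proposition}\label{step}
Suppose $S$ is spread in $G$, and $X$ is a lift of $R$. Let $Y$ be a simple object of $\E$.
\begin{itemize}
\item[(i)] If $Y$ is not fixed, there is $g\in G$ such that each simple subobject $Z$ of $X^*\otimes g\otimes Y$ has $d(Z)\geq\frac{m}{m-1}\,d(Y)$.
\item[(ii)] If $Y$ is fixed, there is a simple object $Z$ with $d(Z)=d(Y)$ and
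\[
X^*\otimes Y\cong Z^{\oplus m},\qquad X\otimes Z\cong Y^{\oplus m}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) By (S1), we can replace $Y$ by some $g\otimes Y$ and assume that $W=S\cap U_Y$ has order at most $m-1$. The object $X\otimes Z$ is a non-zero subobject of the semisimple object
\[
X\otimes X^*\otimes Y\cong\bigoplus_{s\in S}s\otimes Y .
\]
By (\ref{fixX}), its isomorphism class is invariant under $S$. So it contains each of the $m^2/|W|$ non-isomorphic objects $s\otimes Y$. Therefore $m\,d(Z)\geq m^2d(Y)/|W|$, as required.

(ii) Choose isomorphisms $\theta_g:Y\to g\otimes Y$ for $g\in G$. Since $Y$ is simple, $(1_g\otimes\theta_h)\theta_g$ is a scalar multiple of $\theta_{gh}$, and the scalars form a $2$-cocycle on $G$. By (S2), we can rescale so that
\[
(1_r\otimes\theta_s)\theta_r=\theta_{rs}\qquad(r,s\in S).
\]
The functor $X^*\otimes-$ is left adjoint to $X\otimes-$, and the resulting monad is $R\otimes-$. So $\End(X^*\otimes Y)$ is $\Hom(Y,R\otimes Y)$ with Kleisli composition. This has the basis $e_s\otimes\theta_s$, and $e_r\otimes\theta_r$ followed by $e_s\otimes\theta_s$ is $e_re_s\otimes\theta_{rs}$. Hence $\End(X^*\otimes Y)\cong R^{\mathrm{op}}$ is an algebra of $m\times m$ matrices.

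It follows that $X^*\otimes Y\cong Z^{\oplus m}$ for some $Z$ with $d(Z)=d(Y)$. Tensoring with $X$ gives $(X\otimes Z)^{\oplus m}\cong Y^{\oplus m^2}$, so $X\otimes Z\cong Y^{\oplus m}$.

It remains to see that $Z$ is simple. For a non-zero subobject $Z'$ we have $X\otimes Z'\cong Y^{\oplus j}$ with $1\leq j\leq m$. The space
\[
\Hom(X^*\otimes Y,Z')\cong\Hom(Y,X\otimes Z')
\]
has dimension $j$ and is a module over an algebra of $m\times m$ matrices. So $j=m$. Thus $d(Z')=d(Z)$, and $Z'=Z$.
\end{proof}

A finite tensor category \cite{EGNO}, with its Frobenius--Perron dimension, is a category of the kind considered here as soon as it contains the $G$-graded vector spaces.

\begin{theorem}\label{finite}
If $S$ is spread in $G$, then $R$ has no lift in any finite tensor category containing the $G$-graded vector spaces.
\end{theorem}

\begin{proof}
Suppose $X$ is a lift. A non-zero subobject $X'$ of $X$ gives a non-zero graded right ideal $X'\otimes X^*$ of $R$, which must be $R$. So $X$ is simple. The projection $X\otimes X^*\to I$ corresponds to a non-zero morphism $X\to X^{**}$, so $X^{**}\cong X$.

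By a \emph{word} we mean a tensor product of copies of $X$, $X^*$ and elements of $G$. The dual of a word is isomorphic to a word. Among the finitely many isomorphism classes of simple subquotients of words, let $\mathcal Y$ consist of those of largest dimension.

By Proposition \ref{step}(i), every member of $\mathcal Y$ is fixed. Part (ii) then gives a function $Y\mapsto Z$ from $\mathcal Y$ to itself. It is injective, since $X\otimes Z\cong Y^{\oplus m}$, and so it is bijective. Consequently $w\otimes Y$ is a direct sum of members of $\mathcal Y$ for each word $w$ and each $Y\in\mathcal Y$.

Now take $Y\in\mathcal Y$. Its dual $Y^*$ is a subquotient of a word $w$, and $I$ is a quotient of $Y^*\otimes Y$. So $I$ is a subquotient of $w\otimes Y$, whence $I\in\mathcal Y$. This contradicts $d(X)=m>1$.
\end{proof}

\section{Comodules of a coset}

Let $L$ be any Hopf algebra containing $\C G$. Its finite-dimensional right comodules form a category $\E$ as in Section 5, with $d$ the vector space dimension. Write $\cf(Y)\subseteq L$ for the coalgebra of matrix coefficients of a comodule $Y$. We have
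\[
\cf(Y\otimes Z)=\cf(Y)\cf(Z),\qquad \cf(Y^*)=\nu\cf(Y),
\]
and $\dim\cf(Y)=(\dim Y)^2$ when $Y$ is simple. A simple comodule $Y$ satisfies $g\otimes Y\cong Y$ exactly when $g\cf(Y)=\cf(Y)$. Also, the antipode axioms give
\begin{equation}\label{one}
1\in C\,\nu(C)\quad\text{and}\quad 1\in\nu(C)\,C
\end{equation}
for each non-zero subcoalgebra $C$ of $L$.

\begin{proposition}\label{lift}
For a subgroup $S$ of $G$, the following are equivalent:
\begin{itemize}
\item[(a)] some minimal twist $J$ of $\C S$ is a coboundary in $L$;
\item[(b)] there is an $L$-comodule $X$ with $X\otimes X^*\cong\bigoplus_{s\in S}s$.
\end{itemize}
When they hold, $X$ is a lift of the $S$-graded algebra of its linear endomorphisms. Moreover, $X$ and the element $t$ of (\ref{t}) can be chosen so that
\begin{equation}\label{coef}
\cf(X)=\C S\,t,\qquad\cf(X^*)=t^{-1}\C S .
\end{equation}
\end{proposition}

\begin{proof}
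Assume (a). Then $\C S\,t\cong(\C S)_J$ is a simple subcoalgebra of $L$, of dimension $m^2=|S|$. Let $X$ be its simple comodule. For $s\in S$ we have $s\otimes X\cong X$, so $\Hom(s,X\otimes X^*)\neq0$. Counting dimensions gives (b), and (\ref{coef}) follows from (\ref{nut}).

Assume (b). The monoid $X\otimes X^*$ is the algebra of linear endomorphisms of $X$. It is graded by $S$ with one-dimensional components $\C e_s$, and $X$ is a lift of it. As in the proof of Theorem \ref{finite}, $X$ is simple. So $C=\cf(X)$ is a simple coalgebra of dimension $|S|$.

Let $\mathbf x$ be the matrix of coefficients of $X$. The isomorphism $e_s:s\otimes X\to X$ says that $s\mathbf x=e_s^{-1}\mathbf xe_s$. So $s$ acts on $C$ with trace $\Tr(e_s^{-1})\Tr(e_s)$, which is zero for $s\neq1$ by (\ref{trace}). Hence $C$ is a free $\C S$-module on one generator $t$, which we scale so that $\varepsilon(t)=1$.

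There is a unique $J\in\C S\otimes\C S$ with $\delta(t)=J(t\otimes t)$. Putting $u=\nu(J^1)J^2$, we have $\nu(t)ut=1$. On the other hand, $t\nu(t)$ lies in $\cf(X\otimes X^*)=\C S$. So $e=t\nu(t)u$ is an element of $\C S$ with $et=t$, and freeness gives $e=1$. Thus $t$ is invertible. Then $J$ is invertible in $L\otimes L$, hence in the finite-dimensional subalgebra $\C S\otimes\C S$. The coalgebra axioms make $J$ a twist, and it is minimal because $(\C S)_J\cong C$.
\end{proof}

\section{Growth of covers}

An algebra has \emph{exponential growth} when it has a finite-dimensional subspace $B$ containing $1$ with $\lim_n(\dim B^n)^{1/n}>1$. The limit exists by submultiplicativity. Such an algebra has infinite Gelfand--Kirillov dimension.

\begin{theorem}\label{growth}
Let $S$ be spread in $G$, and let $L\supseteq\C G$ be a Hopf algebra satisfying the equivalent conditions of Proposition \ref{lift}. Then $L$ has exponential growth.
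\end{theorem}

\begin{proof}
Take $X$ and $t$ as in (\ref{coef}), and put $B=\C G+\C G\,t+t^{-1}\C G$.

For $n\geq0$, let $P_n$ be the subalgebra generated by the groups $t^{-i}Gt^i$ with $0\leq i\leq n$, and put $Q_n=t^{-1}P_nt$. Both sequences are increasing. If $P$ is a Hopf subalgebra containing $\C G$, then $t^{-1}Pt$ is a Hopf subalgebra, since
\[
\delta(t^{-1}xt)=(t^{-1}\otimes t^{-1})J^{-1}\delta(x)J(t\otimes t),\qquad
\nu(t^{-1}xt)=t^{-1}u^{-1}\nu(x)u\,t .
\]
As $P_{n+1}$ is generated by $\C G$ and $Q_n$, induction shows that all $P_n$ and $Q_n$ are Hopf subalgebras.

We construct simple comodules $Y_k$ using Proposition \ref{step}, beginning with $Y_0=I$. If $Y_k$ is not fixed, let $Y_{k+1}$ be a comodule $Z$ supplied by part (i). If $Y_k$ is fixed, let it be the comodule $Z$ supplied by part (ii). So the dimension is multiplied by at least $m/(m-1)$ at each step of the first kind, and is unchanged at each step of the second. Writing $C_k=\cf(Y_k)$, we have
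\begin{equation}\label{ck}
C_k\subseteq(t^{-1}\C G)^k\subseteq B^k .
\end{equation}

We claim that
\begin{equation}\label{run}
\text{if $Y_k,\dots,Y_{k+n}$ are all fixed, then $P_nC_{k+n}=C_{k+n}$.}
\end{equation}
Indeed, when $Y_j$ is fixed we have $\C G\,C_j=C_j$, and so $C_{j+1}=t^{-1}\C S\,C_j=t^{-1}C_j$. Hence $C_{k+n}=t^{-i}C_{k+n-i}$ for $0\leq i\leq n$. This space is stable under left multiplication by $t^{-i}Gt^i$, which proves (\ref{run}).

There are now three cases.

\medskip\noindent\emph{Case 1: some $P_n$ is infinite dimensional.}
If $n+1$ consecutive terms $Y_k,\dots,Y_{k+n}$ were fixed, then (\ref{one}) and (\ref{run}) would give
\[
P_n\subseteq P_nC_{k+n}\nu(C_{k+n})=C_{k+n}\nu(C_{k+n}),
\]
which is finite dimensional. So there is a step of the first kind among any $n+1$ consecutive steps. By (\ref{ck}),
\[
\dim B^{k(n+1)}\geq(\dim Y_{k(n+1)})^2\geq\Bigl(\frac m{m-1}\Bigr)^{2k}
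\]
for all $k$, and the growth is exponential.

\medskip\noindent\emph{Case 2: no $Q_n$ contains $G$.}
Since $G$ is finite and the $Q_n$ increase, some $g\in G$ lies in none of them. The intersection $Q_n\cap gQ_n$ is a subcoalgebra and a right ideal of $Q_n$. If it were non-zero it would contain $1$ by (\ref{one}), and then $g$ would lie in $Q_n$. So $Q_n\cap gQ_n=0$.

Put $g_i=t^{-i}gt^i$, and let $V_n\subseteq P_n$ be the span of the products
\[
g_0^{a_0}g_1^{a_1}\cdots g_n^{a_n}=g^{a_0}\,t^{-1}g^{a_1}\cdots t^{-1}g^{a_n}\,t^n\qquad(a_i\in\{0,1\}).
\]
Then $V_{n+1}=t^{-1}V_nt+g\,t^{-1}V_nt$, and the sum is direct because $t^{-1}V_nt\subseteq Q_n$. Thus $\dim V_n=2^{n+1}$. Since $V_n\subseteq B^{2n+1}$, the growth is again exponential.

\medskip\noindent\emph{Case 3: all $P_n$ are finite dimensional, and some $Q_n$ contains $G$.}
We show that this cannot happen. For such $n$ we have $P_n\subseteq P_{n+1}=Q_n$, and $P_n$ and $Q_n$ have the same dimension. So $P=P_n$ is a finite-dimensional Hopf subalgebra containing $\C G$, with $t^{-1}Pt=P$.

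For each integer $k$, it follows from (\ref{t}) that $\delta(t^{-k})=J_k(t^{-k}\otimes t^{-k})$ for a twist $J_k$ of $P$. So
\[
D_k=Pt^{-k}=t^{-k}P
\]
is a subcoalgebra of $L$, isomorphic to $P_{J_k}$ as a left $P$-module coalgebra. By (\ref{nut}), $\nu(D_k)\subseteq D_{-k}$.

By (\ref{ck}) we have $C_k\subseteq D_k$ for $k\geq0$. So the dimensions of the $Y_k$ are bounded, and all but finitely many $Y_k$ are fixed. By (\ref{run}), $PC_k=C_k$ for all large $k$. For these $k$, (\ref{one}) gives
\[
D_k\subseteq D_k\,\nu(C_k)\,C_k\subseteq D_kD_{-k}C_k=PC_k=C_k .
\]
Therefore
\begin{equation}\label{simple}
\text{$D_k$ is a simple coalgebra for all large $k$.}
\end{equation}

Next we show that $P$ is cosemisimple. Observe that an $L$-comodule $M$ is semisimple whenever $X^*\otimes M$ is. For if $i:M'\to M$ is an inclusion, then $X^*\otimes i$ splits. Hence so does $X\otimes X^*\otimes i\cong\bigoplus_ss\otimes i$, and so does its direct summand $i$. Now let $M$ be any finite-dimensional $P$-comodule. Then $(X^*)^{\otimes k}\otimes M$ is a $D_k$-comodule, and is semisimple for large $k$ by (\ref{simple}). So $M$ is semisimple.

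A finite-dimensional cosemisimple complex Hopf algebra is semisimple \cite{LR}, so the finite-dimensional $P$-modules form a fusion category. By Ocneanu rigidity \cite[Theorem 2.31]{ENO}, there are only finitely many isomorphism classes of tensor functors between two given fusion categories. So $P$ has finitely many gauge classes of twists. Hence, for some $j$ and some $r>0$, there is an isomorphism $f:D_j\to D_{j+r}$ of left $P$-module coalgebras.

For each integer $i$, consider the linear bijection
\[
D_{i+j}\longrightarrow D_{i+j+r},\qquad t^{-i}x\longmapsto t^{-i}f(x)\qquad(x\in D_j).
\]
It is a coalgebra isomorphism, because $\delta(t^{-i})\in(t^{-i}\otimes t^{-i})(P\otimes P)$ and $f$ is $P$-linear. Thus $P=D_0\cong D_r\cong D_{2r}\cong\cdots$ as coalgebras. By (\ref{simple}), $P$ is a simple coalgebra. This is absurd, since $\C1$ is a proper subcoalgebra of $P$.
\end{proof}

\begin{theorem}\label{main}
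Let $G$ and $J$ be given in either of the following ways.
\begin{itemize}
\item[(i)] $\Gamma$ is any finite group, $J$ is any non-trivial twist of $\C\Gamma$, and $G\supseteq\Gamma$ is the alternating group of Proposition \ref{alt}.
\item[(ii)] $G=\SL_2(q)$ with $q\neq4,9$, and $J$ is any non-trivial twist of $\C G$.
\end{itemize}
Then every Hopf algebra in which the finite-dimensional herd $(\C G)_J$ is a coset has exponential growth. In particular, this herd is not a coset in any Hopf algebra of finite dimension, or of finite Gelfand--Kirillov dimension.
\end{theorem}

\begin{proof}
Suppose the herd is a coset in $L$. By Proposition \ref{coset}, we can assume that $L\supseteq\C G$ and that $J$ is a coboundary in $L$. By Movshev's theorem, applied to $\Gamma$ in case (i) and to $G$ in case (ii), $J$ is gauge equivalent to a minimal twist of $\C S$ with $S\neq1$. That twist is also a coboundary in $L$. The subgroup $S$ is spread in $G$ by Proposition \ref{alt} or \ref{sl2}. So Theorem \ref{growth} applies.
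\end{proof}

\begin{example}
Let $S=\{1,a,b,ab\}$ be a Klein four-group in $G=\SL_2(8)$, and let
\[
J=\tfrac12(1\otimes1+a\otimes1+1\otimes b-a\otimes b).
\]
This is a minimal twist of $\C S$. The algebra $R$ consists of the $2\times2$ matrices, graded by the Pauli matrices, and the herd $(\C G)_J$ has dimension $504$.

A simple comodule $X$ of dimension $2$ which satisfies (\ref{fixX}) also satisfies Proposition \ref{lift}(b), by counting dimensions. So Theorem \ref{growth} takes a concrete form. \emph{Suppose the grouplike elements of a Hopf algebra include $\SL_2(8)$, and some four-dimensional simple subcoalgebra is stable under left multiplication by a Klein four-subgroup of $\SL_2(8)$. Then the Hopf algebra has exponential growth.} With $\SL_2(8)$ replaced by $S$, the functions on the dihedral group of order $8$ would satisfy the hypotheses.
\end{example}

\begin{remark}
Proposition \ref{normal} and Theorem \ref{main} do not between them decide every twist of every finite group. For instance, a Klein four-group in $\SL_2(4)\cong A_5$ is not spread, and we do not know whether its herd is a coset in a finite-dimensional Hopf algebra.
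\end{remark}

\section{Appendix: every twist is a coboundary somewhere}

For completeness, we show that the Hopf algebras of Theorem \ref{main} exist.

\begin{proposition}
For each twist $J$ of a finite-dimensional Hopf algebra $H$, the herd $H_J$ is a coset in a finitely generated Hopf algebra $K\rtimes\mathbb Z$, where $K$ is a union of finite-dimensional Hopf subalgebras.
\end{proposition}

\begin{proof}
Let $K$ be the restricted tensor product, over $i\in\mathbb Z$, of copies of $H$ for $i\geq0$ and copies of $H^J$ for $i<0$. Write $x_i$ for $x\in H$ placed in position $i$. Adjoin an invertible element $t$ with $tx_it^{-1}=x_{i+1}$, and put
\[
\delta(t)=J_0(t\otimes t),\qquad\varepsilon(t)=1,\qquad\nu(t)=t^{-1}u_0^{-1},
\]
where the subscript again denotes the position.

These formulas respect the relations for $i\neq-1$, since $J_0$ and $u_0$ commute with the other positions. For $i=-1$ they do so because the comultiplication and antipode of $H^J$ are $J^{-1}\delta(-)J$ and $u^{-1}\nu(-)u$. Coassociativity on $t$ is the twist equation. The two antipode axioms on $t$ are the definition of $u$ and equation (\ref{u}); those on $t^{-1}$ follow from them and $tt^{-1}=t^{-1}t=1$.

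So we have a Hopf algebra, generated by $t^{\pm1}$ and the copy of $H$ in position $0$, in which $J$ is a coboundary. The map $x\mapsto x_0t$ identifies the structure (\ref{herd}) with a subherd of it.
\end{proof}

\end{document}
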